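\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FOL}{\mathrm{FOL}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\CMSOL}{\mathrm{CMSOL}}
\newcommand{\GapP}{\mathrm{GapP}}
\newcommand{\SP}{\#\mathrm{P}}

\title{The Exact Range of the Specker-Blatter Theorem,\\ and What Lies Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
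\maketitle

\begin{abstract}
By the Specker-Blatter Theorem, the number of labeled models of a monadic second order sentence about binary relations is ultimately periodic modulo every $m$ (MC-finite). Fischer and Makowsky showed that a ternary relation can destroy this periodicity. We determine which relations destroy it, and which sequences can then occur.
\begin{enumerate}[(i)]
\item
We prove a Specker-Blatter Theorem for relations of every arity. Its hypothesis is necessary and sufficient for classes of relations closed under reparametrizing the arguments. In arity three the only obstruction modulo powers of $p$ is the $p$-adic valuation.
\item
We characterize, as integer sequences, the differences of two first order counting functions. They are exactly the sequences which can be written, for all primes $p$, as $\sum_{k\le n}p^kG(n,p,k)$, where $G$ is a $\GapP$ function of $n$ in binary and of $p,k$ in unary.
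\end{enumerate}
By (i), the Specker-Blatter Theorem holds for binary function symbols. Hence the numbers of labeled semigroups, rings, semirings and quandles are MC-finite. It also holds in every arity for structures of bounded clique number.
\end{abstract}

\tableofcontents

\part{\Large Counting the models of a sentence}

\section{Introduction}

An integer sequence is {\em MC-finite} if it is ultimately periodic modulo every positive integer. The number of partial orders on $[n]=\{1,\ldots,n\}$ is an example. No usable formula for it is known. Its periodicity follows, by the Specker-Blatter Theorem, from the fact that partial orders are defined by a sentence about a binary relation.

The number of semigroups on $[n]$ begins $1,8,113,3492,183732$. Semigroups are also defined by one sentence, but multiplication is a ternary relation, and for ternary relations the theorem is false. This raises two questions. What distinguishes the relations that obey the theorem from those that do not? And once periodicity is lost, what arithmetic restrictions on the number of models remain? This paper answers both.

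\section{Background in logic and complexity}\label{s:back}

Vocabularies are finite and relational, with positive arities, unless stated otherwise. Universes are nonempty. We write $\FOL$ and $\MSOL$ for first order and monadic second order logic, and $\CMSOL$ for $\MSOL$ with modular counting quantifiers. The {\em counting function} $Sp_\phi(n)$, $n\geq1$, is the number of models of $\phi$ on a fixed set of $n$ elements. We use $Sp_\cC(n)$ likewise for a class $\cC$.

A function is in $\SP$ if it counts the accepting paths of a nondeterministic polynomial time machine. It is in $\GapP$ if it is a difference of two $\SP$ functions. The class $\GapP$ contains the polynomial time computable functions. It is closed under polynomial time substitutions, products, and sums over all strings of polynomial length \cite{FFK}. We use three further results.

\begin{description}
\item[Feferman-Vaught Theorem for $\CMSOL$ \cite{Cou,Mak}.]
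For a $\CMSOL$-sentence about the disjoint union of two structures, with the two sides marked, the structures on each side fall into finitely many classes such that the truth value depends only on the two classes.
\item[Counting version of Fagin's Theorem \cite{SST}.]
Let $F$ be a $\SP$ function of finite linearly ordered structures. There is an $\FOL$-sentence with additional relation symbols such that every ordered structure $\cA$ with at least two elements has exactly $F(\cA)$ expansions satisfying it.
\item[Babai-Luks Theorem \cite{BL,Luks}.]
Given generators of a solvable permutation group on $\Omega$ and a subset of $\Omega$, one can compute in polynomial time the size of the orbit of the subset, and a canonical member of this orbit.
\end{description}

\section{The Specker-Blatter Theorem and its known limits}

\begin{theorem}[C.\ Blatter and E.\ Specker \cite{BS,Sp88}]\label{th:sb}
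If $\phi$ is an $\MSOL$-sentence whose relation symbols are at most binary, then $Sp_\phi$ is MC-finite.
\end{theorem}

E.\ Fischer and J.A.\ Makowsky \cite{FM03} extended this to $\CMSOL$, and to all arities for structures of bounded degree. Fischer \cite{Fis} found a quaternary counterexample, which Specker \cite{Sp05} simplified. Fischer and Makowsky \cite{FM} then found a ternary one. Y.\ Filmus, Fischer and Makowsky \cite{FFM} subsequently asked for an analogue of Theorem \ref{th:sb} for ternary relations. They also asked whether the number of group operations on $[n]$ is MC-finite.

As for the values themselves, every first order counting function is a $\SP$ function of $n$ in unary, and some are complete for this class \cite{BVGS}; see \cite{Kuz} for recent refinements. The simulation of machines in \cite{BVGS} guesses a linear order of the universe, and so it produces multiples of $n!$. The characterization of $\SP$ in \cite{SST} assumes a built-in order. Neither describes what can be counted without an order.

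\section{Blocks and their width}

Fix a prime $p$. For a finite linearly ordered set $\Lambda$ we call $\Z_p^\Lambda$ a {\em tree} of height $|\Lambda|$. For points $x\neq y$ of a tree put
$$\delta(x,y)=(\lambda,\;y_\lambda-x_\lambda),$$
where $\lambda$ is the greatest place at which they differ. The two components are the {\em height} and the {\em difference} of the pair. We put $\delta(x,x)=0$. If points are read as integers in base $p$, with the greatest place least significant, then $\delta$ records the $p$-adic valuation of $y-x$ and its first nonzero digit.

Take $\Lambda=[h]$. A {\em node of height $i$} is a set of points obtained by fixing the digits above $i$. If $i\geq1$, the node is {\em internal}, and it has $p$ children, numbered by digit $i$. The {\em rotation} $\rho_u$ of such a node $u$ adds $1$ to digit $i$ of the points of $u$, and fixes everything else. Let $P_u$ be the group generated by the rotations of the nodes contained in $u$.

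\begin{definition}[Block]
A {\em $p$-block} of a structure is a subset $b$ of its universe, identified with a tree, such that $P_b$, acting trivially outside $b$, consists of automorphisms.
\end{definition}

\begin{definition}[Width]
Let $X$ be a subset of the universe $A$. For a relation $R$ of arity $r$ and $\emptyset\neq I\subsetneq[r]$, the {\em cut matrix} $M_{R,I}(X)$ lists the truth values of $R$, with rows indexed by $X^I$ and columns by $(A\setminus X)^{[r]\setminus I}$. The {\em width} of $X$ is the least $w\geq1$ such that each cut matrix has at most $w$ distinct rows.
\end{definition}

Since $P_b$ is transitive on $b$, all rows of $M_{R,I}(b)$ are equal when $|I|=1$. Thus for binary relations every block has width $1$. This turns out to be the only property of binary relations that Theorem \ref{th:sb} needs.

\begin{definition}[Tame class]
A class of finite structures is {\em $p$-tame} if for every $c$ there is $w$ with the following property. Whenever a member of the class is partitioned into $p$-blocks, at most $c$ of each height, these blocks have width at most $w$.
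\end{definition}

\section{Main new results}

\begin{theorem}[Specker-Blatter Theorem for all arities]\label{th:tame}
If $\cC$ is $\CMSOL$-definable and $p$-tame, then $Sp_\cC$ is ultimately periodic modulo every power of $p$.
\end{theorem}

\begin{corollary}\label{cor:app}
A $\CMSOL$-definable class has an MC-finite counting function in each of the following cases.
\begin{enumerate}[(i)]
\item Its vocabulary consists of relation symbols and total or partial function symbols, all with at most two arguments.
\item The Gaifman graphs of its members have bounded clique number.
\item Its members are linear spaces, given by their ternary collinearity relation.
\end{enumerate}
\end{corollary}

Case (i) covers semigroups, groups, rings, semirings, quandles, and every other finitely axiomatized class of algebras with binary operations. Case (ii) replaces the bounded degree of \cite{FM03} by bounded clique number.

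Theorem \ref{th:tame} has a converse. A {\em pull-back} of $R\subseteq A^r$ is a relation $R(f_1(x_1),\ldots,f_r(x_r))$ on a finite set $V$, where $f_i:V\to A$. Let $\cD$ be a class of finite $r$-ary relations, $r\geq3$. A sentence is {\em over $\cD$} if its symbols are unary, binary or $r$-ary, and in all its finite models the $r$-ary relations belong to $\cD$.

\begin{definition}[Valuation]
A ternary relation $R$ on $A$ {\em contains a $p$-adic valuation of depth $h$} if the following holds after a permutation of its arguments. There are maps $\alpha:\Z_p^h\to A$ and $\gamma:[h]\to A$, and sets $F_<,F_=,F_>\subseteq\Z_p\setminus\{0\}$, not all equal, such that for $\delta(x,y)=(\lambda,d)$
$$R(\alpha(x),\alpha(y),\gamma(j))\iff
\begin{cases} d\in F_< &\text{if }\lambda<j,\\ d\in F_= &\text{if }\lambda=j,\\ d\in F_> &\text{if }\lambda>j,\end{cases}$$
and all statements $R(\alpha(x),\alpha(x),\gamma(j))$ have the same truth value.
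\end{definition}

\begin{theorem}[Dichotomy]\label{th:dich}
Let $\cD$ be a class of finite $r$-ary relations closed under pull-backs, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\CMSOL$-sentence $\phi$ over $\cD$, $Sp_\phi$ is ultimately periodic modulo every power of $p$.
\item For every $\FOL$-sentence $\phi$ over $\cD$, $Sp_\phi$ is ultimately periodic modulo $p$.
\item The $p$-blocks of the members of $\cD$ have bounded width.
\end{enumerate}
For $r=3$ they hold exactly when the $p$-adic valuations contained in members of $\cD$ have bounded depth.
\end{theorem}

The ternary relation of \cite{FM} compares the level at which $x$ and $y$ are matched with a level named by $z$. It therefore contains valuations. Every other ternary counterexample has to do the same.

\begin{corollary}\label{cor:val}
Let $\cC$ be $\CMSOL$-definable with relations of arity at most three. If $Sp_\cC$ is not ultimately periodic modulo some power of $p$, then the relations of its members contain $p$-adic valuations of every depth.
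\end{corollary}

These statements are proved in Part \ref{part-2}. Our second main result, proved in Part \ref{part-3}, puts no restriction on the relations.

\begin{theorem}[What first order logic counts]\label{th:exact}
For $g:\N^+\to\Z$ the following are equivalent.
\begin{enumerate}[(i)]
\item $g=Sp_\phi-Sp_\psi$ for some $\FOL$-sentences $\phi,\psi$.
\item $g(n)+2^{q(n)}$ is the counting function of an $\FOL$-sentence, for some polynomial $q\in\N[x]$.
\item There is a $\GapP$ function $G(n,p,k)$, with $n$ given in binary and $p,k$ in unary, such that
$$g(n)=\sum_{k=0}^n p^k\,G(n,p,k)\qquad\text{for all $n\geq1$ and all primes $p$.}$$
\end{enumerate}
\end{theorem}

These are identities between integers. Condition (iii) says that in each prime base the $k$-th ``digit'' of $g(n)$ can be counted in time polynomial in $p$, $k$ and $\log n$. The digits may be large or negative.

\begin{corollary}\label{cor:exact}
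The conditions of Theorem \ref{th:exact} hold for every $\GapP$ function of $n$ in binary. They also hold if $g(n)$ has polynomially many bits in $n$ and $g(n)\bmod p^k$ is computable in time polynomial in $p$, $k$ and $\log n$.
\end{corollary}

For example, some $\FOL$-sentence has exactly $2^{q(n)}+\pi(n)$ models on $[n]$, where $\pi$ counts primes. The Catalan numbers are a difference of two first order counting functions.

Counting by orbits is the classical method for such congruences \cite{Ges,BS}. Splitting off a set of size $p^a$ follows the approach of Blatter and Specker. Trees with comparable levels are the iterated matchings of \cite{Fis,Sp05}, and naming their levels by single elements is the idea of \cite{FM}.

\part{\Large Where periodicity holds}\label{part-2}

\section{Forests and their groups}

A {\em forest} is a finite set partitioned into trees. Its group $P$ is the product of the groups of its trees. It is {\em standard} if it has fewer than $p$ trees of each height. The base $p$ expansion of $n$ gives a standard forest with $n$ points. Let $v_p(n!)$ be the exponent of $p$ in $n!$.

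\begin{lemma}[Orbits]\label{lm:orb}
Two tuples lie in the same $P$-orbit if and only if corresponding entries lie in the same tree, and corresponding pairs within a tree have the same $\delta$. The order of $P$ is $p^v$, where $v$ is the number of internal nodes. For a standard forest with $n$ points, $v=v_p(n!)$.
\end{lemma}

\begin{proof}
Rotations preserve $\delta$. Conversely, within one tree $\delta$ determines which children of the root contain the entries, up to a common shift. Rotate the root to remove the shift, and continue inside the children. For an internal node $u$, the group $P_u$ permutes the children cyclically, and the kernel is the product of their groups. This gives the order. A standard forest has $\lfloor n/p^i\rfloor$ nodes of height $i$.
\end{proof}

In particular, $P_u$ consists of the elements of $P$ which fix all points outside $u$. Hence $\sigma P_u\sigma^{-1}=P_{\sigma u}$ for $\sigma\in P$.

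\begin{lemma}[Axioms for a tree]\label{lm:ax}
Let $X\neq\emptyset$, let $\delta$ map the pairs of distinct points of $X$ to $\Lambda\times(\Z_p\setminus\{0\})$, and let $\delta(x,x)=0$. Suppose that
\begin{enumerate}[(a)]
\item every triple in $X^3$ has the same $\delta$-values as some triple of points of $\Z_p^\Lambda$, and
\item for all $x\in X$, $\lambda\in\Lambda$ and $d\neq0$ there is $y$ with $\delta(x,y)=(\lambda,d)$.
\end{enumerate}
Then $(X,\delta)$ is isomorphic to $(\Z_p^\Lambda,\delta)$.
\end{lemma}

\begin{proof}
If $\Lambda$ is empty, then $X$ is a singleton. Otherwise let $\lambda=\max\Lambda$. Let $d(x,y)$ be the difference of the pair if its height is $\lambda$, and $0$ otherwise. By (a), $d(x,z)=d(x,y)+d(y,z)$. Fix $x_0$. By (b), the $p$ sets $X_i=\{y:d(x_0,y)=i\}$ are nonempty. On $X_i\times X_j$ with $i\neq j$ we have $\delta=(\lambda,j-i)$. Each $X_i$ satisfies the hypotheses for $\Lambda\setminus\{\lambda\}$, so induction applies.
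\end{proof}

A set $T$ of internal nodes is {\em closed} if it contains all ancestors of its members. Its {\em pieces} are the maximal nodes outside $T$. Each piece is a root or a child of a member of $T$. The pieces form a new forest on the same points, whose group we call $P_T$.

For a structure $\cA$ on the points of a forest, let $T(\cA)$ be the set of nodes which are not $p$-blocks of $\cA$. This set is closed, its pieces are $p$-blocks, and $T(\sigma\cA)=\sigma T(\cA)$ for $\sigma\in P$. Both main results depend on the next lemma, which is similar in purpose to the support theorem for symmetric circuits \cite{AD}.

\begin{lemma}[Small orbits]\label{lm:supp}
If the relations of $\cA$ have arity at most $r$, and its $P$-orbit has size $p^k$, then $|T(\cA)|\leq r(r+1)k^2$.
\end{lemma}

\begin{proof}
For $k=0$ the set $T(\cA)$ is empty, so let $k\geq1$. Write $P_{(S)}$ for the pointwise stabilizer of a set $S$ of points, and start with $S=\emptyset$. If some $\sigma\in P_{(S)}$ moves $\cA$, choose a tuple on which $\sigma\cA$ and $\cA$ disagree, and add its entries to $S$. The orbit of $\cA$ under the new stabilizer does not contain $\sigma\cA$, so it is smaller. Orbit sizes are powers of $p$. After at most $k$ steps we therefore have $|S|\leq rk$, and $P_{(S)}$ fixes $\cA$.

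Every node of $T(\cA)$ meets $S$. So $T(\cA)$ has at most $rk$ nodes of each depth, where roots have depth $0$. The same holds for each of the $p^k$ structures $\sigma\cA$. A node of $T(\cA)$ of depth $j$ has $p^j$ images under $P$, and each lies in some $T(\sigma\cA)$. Thus $p^j\leq rk\,p^k$, which gives $j<(r+1)k$.
\end{proof}

\begin{observation}\label{ob:rep}
Let $X$ be the disjoint union of $b_1,\ldots,b_m$. For $\bar x\in X^I$ let $J_i\subseteq I$ be the set of positions with entries in $b_i$. The row of $\bar x$ in $M_{R,I}(X)$ is determined by the sets $J_i$, and by the rows of the nonempty subtuples in the matrices $M_{R,J_i}(b_i)$.
\end{observation}

Indeed, we can replace the subtuples, one at a time, by others with the same rows.

\section{Proving periodicity}

Fix a $\CMSOL$-definable class $\cC$. For disjoint sets $X,Y$ of sizes $m,n\geq1$, let $f_w(m,n)$ be the number of members of $\cC$ on $X\cup Y$ in which $X$ has width at most $w$.

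\begin{lemma}[Separating the variables]\label{lm:sep}
For every $w$ there are an integer $L\geq1$ and finitely many integer sequences $\alpha_i,\beta_i$ such that $L\,f_w(m,n)=\sum_i\alpha_i(m)\beta_i(n)$.
\end{lemma}

\begin{proof}
Consider a cut matrix with $w_1\leq w$ distinct rows and $w_2\leq2^w$ distinct columns. We can describe it by a $w_1\times w_2$ matrix without repeated rows or columns, a surjective labeling of $X^I$ by $[w_1]$, and a surjective labeling of the column tuples by $[w_2]$. It has exactly $w_1!\,w_2!$ such descriptions.

Fix one of the finitely many choices of a small matrix for each pair $(R,I)$. A description of a whole structure now consists of two independent parts. One is the induced structure on $X$, expanded by relations for the row labels. The other is the induced structure on $Y$, expanded by relations for the column labels. The whole structure is defined by quantifier-free formulas in the disjoint union of these parts.

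By the Feferman-Vaught Theorem, membership in $\cC$ depends only on the classes of the two parts. So the number of descriptions of members of $\cC$ with the chosen small matrices is a finite sum of products $\alpha(m)\beta(n)$. Divide by the product of the numbers $w_1!\,w_2!$, sum over the choices, and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tame}]
Fix a modulus $p^e$, and let $r$ bound the arities. Put $t=r(r+1)e^2$. Let $w_0$ be the bound given by tameness for $c=p+pt$, and put $w=((1+pt)w_0)^r$.

Take any $a\geq0$ and $n\geq1$. Let $X$ be a tree of height $a$, let $Y$ be a standard forest with $n$ points, and let $P$ be the group of $X\cup Y$. Suppose that $\cA\in\cC$ has a $P$-orbit of size less than $p^e$. By Lemma \ref{lm:supp}, $|T(\cA)|\leq t$. So $T(\cA)$ has at most $c$ pieces of each height, and they have width at most $w_0$. The set $X$ is a union of at most $1+pt$ pieces. By Observation \ref{ob:rep} it has width at most $w$.

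The members of $\cC$ in which $X$ has larger width thus form a union of orbits of sizes divisible by $p^e$. Hence
$$Sp_\cC(p^a+n)\equiv f_w(p^a,n)\pmod{p^e}.$$
In Lemma \ref{lm:sep}, the pigeonhole principle gives $a<a'$ with $\alpha_i(p^a)\equiv\alpha_i(p^{a'})\pmod{Lp^e}$ for all $i$. Then $Sp_\cC(p^a+n)\equiv Sp_\cC(p^{a'}+n)\pmod{p^e}$ for every $n\geq1$.
\end{proof}

\section{Algebras, sparse structures and linear spaces}

\begin{proof}[Proof of Corollary \ref{cor:app}]
By the Chinese Remainder Theorem it suffices to prove $p$-tameness for every $p$. Consider a partition into $p$-blocks, at most $c$ of each height, and let $b$ be one of them. Only cut matrices with $|I|\geq2$ need attention.

(i) Replace each function by its graph, and consider a binary function $f$. Let $x,y\in b$ and $z\notin b$.

If $f(x,y)=z$, then the block of $z$ has height $0$, since otherwise a rotation moves $z$ and fixes $x,y$. This cut matrix has at most $c$ nonzero columns, and so at most $2^c$ distinct rows.

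If $f(x,z)=y$ or $f(z,x)=y$, then $x=y$ or the pair $x,y$ has height $1$. Otherwise the rotation of the parent of $y$ moves $y$ and fixes $x,z$. By Lemma \ref{lm:orb}, these matrices have at most $p+1$ distinct rows.

(ii) Suppose that the Gaifman graph has adjacent pairs in $b$ with the values $(\lambda_1,d_1),\ldots,(\lambda_s,d_s)$, where $\lambda_1<\cdots<\lambda_s$. Then all pairs with these values are adjacent. Let $x_i$ have digit $d_i$ at place $\lambda_i$ and zeros elsewhere. For $i<j$ we have $\delta(x_i,x_j)=(\lambda_j,d_j)$, so these points form a clique. Hence $s$ is bounded. The tuples with nonzero rows therefore use a bounded set of heights, and lie in boundedly many $P_b$-orbits.

(iii) Here two points lie on exactly one line, and $R$ holds for three distinct points on a line. Let $z\notin b$ have a nonzero column, and let $i(z)$ be the greatest height of a pair collinear with $z$. The pairs with the same $\delta$ as that pair form a connected graph on each node of height $i(z)$. Each such node thus lies on a line through $z$, and $i(z)$ determines the column.

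Suppose that $i(z)<i(z')$. A node of height $i(z')$ lies on a line. That line contains a node of height $i(z)$, and so it passes through $z$. This contradicts the choice of $i(z)$. All nonzero columns are therefore equal.
\end{proof}

\section{Wide blocks yield a first order counterexample}

In Theorem \ref{th:dich}, (iii) implies (i) by Theorem \ref{th:tame}, and (i) clearly implies (ii). We now assume that the $p$-blocks of the members of $\cD$ have unbounded width, and refute (ii). Closure under pull-backs is not used in Subsection \ref{ss:lad}.

\subsection{Extracting a ladder}\label{ss:lad}

Choose $I$ of least size such that the matrices $M_{R,I}(b)$, for $p$-blocks $b$ of relations $R\in\cD$, have unboundedly many distinct rows. Permuting the arguments, we assume that $I=[a]$. Then $2\leq a<r$.

The {\em pattern} of an $a$-tuple in a tree is the matrix $o=(\delta(x_u,x_v))_{u,v}$. It is given by the increasing list of the heights in it, together with one of finitely many {\em shapes}. The shape records the zero entries, the differences, and the relative order of the heights. By Lemma \ref{lm:orb}, for $\bar x$ in a block $b$ and $\bar z$ outside it, $R(\bar x,\bar z)$ depends only on $\bar z$ and on the pattern $o$ of $\bar x$. We write it as $R^*(o,\bar z)$.

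The {\em level structure} of $b$ has two sorts, the ordered set of heights and the set of elements outside $b$. It has one relation $R^*$ for each shape. A {\em template} is a possibly infinite structure of this vocabulary, each finite substructure of which embeds in such a level structure. Being a template is expressed by a set of universal sentences. The {\em row} of a pattern $o$ in a template is the function $R^*(o,\cdot)$.

\begin{lemma}\label{lm:top}
In a template, the patterns with a given greatest height have finitely many distinct rows.
\end{lemma}

\begin{proof}
It suffices to give a uniform bound for level structures. Using $P_b$, move the tuples in question into one node of the given height. Each tuple meets at least two of its children, and the children are $p$-blocks. By the minimality of $a$, the subtuples have boundedly many rows in the cut matrices of the children. Now apply Observation \ref{ob:rep}.
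\end{proof}

\begin{definition}[Ladder]
A {\em ladder} is a sequence $(o_s,\bar z_s)_{s\in\Q}$ in a template, with all $o_s$ of one shape, satisfying the following.
\begin{itemize}
\item It is indiscernible: the truth of a quantifier-free formula about the heights of the $o_s$ and the entries of the $\bar z_s$ depends only on the relative order of the indices involved.
\item $R^*(o_s,\bar z_s)\neq R^*(o_s,\bar z_t)$ whenever $s<t$.
\end{itemize}
\end{definition}

A ladder exists, by a familiar extraction argument for matrices (compare \cite{DOOV}). Some shape gives unboundedly many distinct rows, and hence unboundedly many distinct columns. Take many tuples with distinct columns, and a pattern $o_1$ of this shape on which they do not all agree. Keep the larger of the two resulting parts, choose $\bar z_1$ from the other, and repeat. This gives arbitrarily long finite sequences with the second property. Ramsey's Theorem makes them indiscernible, and compactness gives a ladder.

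Write $\lambda_s^c$ for the $c$-th height of $o_s$, and call $c$ a {\em track}. A track is {\em fixed} if $\lambda_s^c$ does not depend on $s$. Otherwise it is {\em moving}, and $\lambda_s^c$ is strictly monotone in $s$. Different tracks share no height. Indeed, if $\lambda_s^c=\lambda_t^{c'}$ with $s\neq t$, then varying $t$ shows that $c'$ is fixed, so $\lambda_s^c=\lambda_s^{c'}$ and $c=c'$. A height on a moving track thus has a unique {\em index} $s$.

For $s<t$ we have $R^*(o_s,\bar z_t)\neq R^*(o_s,\bar z_s)=R^*(o_t,\bar z_t)$, so the patterns $o_s$ have distinct rows. By Lemma \ref{lm:top}, the greatest height $\mu_s$ of $o_s$ lies on a moving track.

From now on we fix a ladder in which the number of entries of $o_s$ on moving tracks is least possible. Call a pattern $o$ {\em admissible} if each entry $o(u,v)$ equals $o_s(u,v)$ for some $s$, which may depend on $(u,v)$.

\begin{lemma}[Isolation]\label{lm:iso}
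Let $o$ be admissible and $s<t$. Suppose that no height of $o$ on a moving track has its index in $(s,t]$. Then $R^*(o,\bar z_s)\neq R^*(o,\bar z_t)$ if and only if $o=o_s$.
\end{lemma}

\begin{proof}
One direction is part of the definition. For the other, suppose that the values differ and $o\neq o_s$. Then some entry of $o$ on a moving track has an index other than $s$.

Choose an open interval $J\supseteq[s,t]$ of $\Q$ containing no index of $o$ other than $s$. For $s'\in J$, obtain $o'_{s'}$ from $o$ by replacing the index $s$ with $s'$. By indiscernibility this is a pattern with the shape of $o$, and $(o'_{s'},\bar z_{s'})_{s'\in J}$ is indiscernible. For $s'<t'$ in $J$ we have
$$R^*(o'_{s'},\bar z_{s'})=R^*(o,\bar z_s)\neq R^*(o,\bar z_t)=R^*(o'_{s'},\bar z_{t'}).$$
Since $J$ is order-isomorphic to $\Q$, this is a ladder. It has fewer entries on moving tracks, a contradiction.
\end{proof}

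\subsection{The structures}

Let $\Lambda_i$ be the set of heights in $o_1,\ldots,o_i$. Its size strictly increases with $i$. The universe of the structure $\cS_h$, $h\geq1$, is the standard forest $X_1\cup\cdots\cup X_h$, where $X_i$ is a copy of $\Z_p^{\Lambda_i}$. Let $n_h$ be its size, and put $\iota(x)=i$ for $x\in X_i$.

We place these trees side by side in one larger tree. Put $\nu_i=\mu_{h+i}$ if $\mu_s$ increases, and $\nu_i=\mu_{-i}$ if it decreases. Then $\nu_1<\cdots<\nu_h$ lie above $\Lambda_h$. For $x\in X_i$, extend $x$ to a point $\hat x$ of the tree with heights $\Lambda_h\cup\{\nu_1,\ldots,\nu_h\}$, using the digit $1$ at $\nu_i$ and zeros at the other new places. For $x\in X_i$ and $y\in X_j$ with $i<j$ we get $\delta(\hat x,\hat y)=(\nu_j,1)$.

Let $o(\bar x)$ be the pattern of $(\hat x_1,\ldots,\hat x_a)$, and let $z_s^l$ be the $l$-th entry of $\bar z_s$. The structure $\cS_h$ has two $r$-ary relations:
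\begin{align*}
R_1(\bar x,\bar y)&\iff R^*\big(o(\bar x),\,z^1_{\iota(y_1)},\ldots,z^{r-a}_{\iota(y_{r-a})}\big),\\
R_2(\bar x,\bar y)&\iff R^*\big(o(\bar x),\,z^1_{\iota(y_1)+1/2},\ldots,z^{r-a}_{\iota(y_{r-a})+1/2}\big).
\end{align*}
Only a finite part of the template is used here, and it embeds in a level structure. Padding with zeros embeds our larger tree in the corresponding block. So $R_1$ and $R_2$ are pull-backs of a member of $\cD$, and belong to $\cD$.

The other relations of $\cS_h$ are binary. We let $x\preceq y$ mean $\iota(x)\leq\iota(y)$. For each track $c$ and each $d\neq0$, we let $B_{c,d}(x,y)$ mean that $x,y$ lie in one tree, with height on track $c$ and difference $d$.

The group of the forest preserves all these relations. By Lemma \ref{lm:orb} it is a Sylow $p$-subgroup of the symmetric group. Hence the number of labeled copies of $\cS_h$ is not divisible by $p$.

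\subsection{The sentence}

Let $N(x,y,z)$ mean that $x,y$ lie in one tree, and that their height is on a moving track and has index $\iota(z)$.

\begin{lemma}\label{lm:def}
One first order formula defines $N$ in all the structures $\cS_h$.
\end{lemma}

\begin{proof}
Using equality and the binary relations, we can say that $x_1,\ldots,x_a$ lie in one tree and have an admissible pattern. Let $\theta(\bar x,z)$ say this, and say also that exactly one of $R_1(\bar x,z,\ldots,z)$ and $R_2(\bar x,z,\ldots,z)$ holds. All indices within a tree are integers. By Lemma \ref{lm:iso}, $\theta$ holds exactly when $\bar x$ lies in one tree and has the pattern $o_j$, where $j=\iota(z)$.

For a moving track $c$, choose an entry $(u,v)$ on it, and let $d$ be its difference. Consider the formula $\exists\bar x\,(\theta(\bar x,z)\wedge x_u=x\wedge x_v=y)$. It holds exactly when $\delta(x,y)=(\lambda_j^c,d)$. To see that every such pair satisfies it, note that a tree with the height $\lambda_j^c$ has all the heights of $o_j$, and apply Lemma \ref{lm:orb}.

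Finally, two points have height $\lambda_j^c$ exactly when they are joined by a directed path of such pairs whose length is between $1$ and $p-1$.
\end{proof}

Next, the expansions $(\cS_h,N)$ are, up to isomorphism, exactly the finite models of the following statements.
\begin{enumerate}
\item $\preceq$ is a total preorder. Call its classes $X_1,\ldots,X_h$, in increasing order.
\item Each pair $x\neq y$ in a class $X_i$ satisfies exactly one $B_{c,d}$. If $c$ is moving, then $\{z:N(x,y,z)\}$ is a class $X_j$ with $j\leq i$. The relations $B_{c,d}$ and $N$ hold nowhere else. This defines a function $\delta$ on $X_i$, with heights in $\Lambda_i$.
\item Each $(X_i,\delta)$ satisfies conditions (a) and (b) of Lemma \ref{lm:ax} for $\Lambda_i$.
\item $R_1$ and $R_2$ have the values prescribed above.
\end{enumerate}

Each statement is first order, independently of $h$. For the third, condition (a) depends only on equalities, differences and the order of heights. By indiscernibility, that order is determined by the tracks and by $\preceq$.

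For the fourth, indiscernibility shows that the prescribed values depend only on equalities, tracks, differences, and the relative order of the indices involved. These indices have the form $j$, $j+\frac12$, $h+j$ or $-j$, where $X_j$ contains one of the arguments or is given by $N$. Their relative order is determined by $\preceq$.

Substitute the formula of Lemma \ref{lm:def} for $N$. We obtain a sentence $\phi$ over $\cD$ whose finite models are exactly the copies of the structures $\cS_h$. So $Sp_\phi(n)\not\equiv0\pmod p$ exactly when $n$ is one of the numbers $n_h$. The gaps between these numbers tend to infinity, which refutes (ii).

\subsection{Ternary relations}

Let $r=3$, and suppose that the blocks have unbounded width. Then $a=2$, and a ladder has a single track, which is moving. Choose $h$ indices $s_1,\ldots,s_h$ whose heights increase. Take the tree on these heights, and let $\gamma(j)=z_{s_j}$. Indiscernibility provides sets $F_<,F_=,F_>$ and a constant value on the diagonal. The second property of a ladder shows that the sets are not all equal. Embedding this finite configuration in a level structure gives a $p$-adic valuation of depth $h$. This argument does not use closure under pull-backs, so with Theorem \ref{th:tame} it proves Corollary \ref{cor:val}.

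Conversely, let $R$ contain a valuation of depth $h+1$. Pull $R$ back to the disjoint union of $\Z_p^h$ and $[h]$, as follows. In the first two arguments, send $x$ to $\alpha(x,0)$ and every $j$ to $\alpha(0,\ldots,0,1)$. In the third, send $j$ to $\gamma(j)$ and every $x$ to $\gamma(1)$. Then $\Z_p^h$ is a $p$-block. The columns of $j<j'$ differ at height $j$ or at height $j'$, so the width is at least $\log_2h$. This completes the proof of Theorem \ref{th:dich}.

\part{\Large Which sequences are counted}\label{part-3}

In this part $p$ varies. We use the standard forest on $\{0,\ldots,n-1\}$ whose nodes are the intervals $[jp^i,(j+1)p^i)$ contained in this set. A node is written down by giving $i$ and $j$. We put
$$v_p=v_p(n!),\qquad N_p=n!/p^{v_p}.$$
In an input $(n,p,k)$, the number $n$ is always binary, and $p,k$ are unary.

\section{Counting orbits of a given size}

\begin{lemma}[Succinct structures]\label{lm:succ}
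Fix a tuple length and an $\FOL$-sentence $\phi$. Given $n$, $p$ and a closed set $T$, one can do the following in time polynomial in $p$, $|T|$ and $\log n$:
\begin{enumerate}[(i)]
\item list representatives of the $P_T$-orbits of tuples, and find the orbit of a given tuple;
\item evaluate $\phi$ in a $P_T$-invariant structure whose relations are given as lists of orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $p(1+\log_2n)+p|T|$ pieces. Lemma \ref{lm:orb} tells whether two tuples lie in the same orbit.

Given a tuple $\bar x$, call a point a {\em candidate} if it is the least point of a piece, or differs from an entry of $\bar x$ in at most one digit. Every point $y$ can be moved to a candidate by an element of $P_T$ fixing $\bar x$. This is clear if $y$ is an entry, or if its piece contains no entry. Otherwise choose an entry $x_j$ in its piece such that the height $i$ of the pair $x_j,y$ is least. The node of height $i-1$ containing $y$ contains no entry, and it contains a point differing from $x_j$ in one digit. Its group moves $y$ to this point.

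There are polynomially many candidates. We can therefore list the orbits one entry at a time, and let each quantifier range over candidates only.
\end{proof}

\begin{lemma}\label{lm:up}
For an $\FOL$-sentence $\phi$, let $O_\phi(n,p,k)$ be the number of $P$-orbits of size $p^k$ on its models with $n$ points. Then $O_\phi\in\SP$.
\end{lemma}

\begin{proof}
We first choose one closed set in each $P$-orbit of closed sets. Given $T$, assign the code $\circ$ to every node outside $T$. The code of $u\in T$ is the bracketed list of the codes of its children, in its lexicographically least cyclic rotation. Call $T$ {\em normal} if at each $u\in T$ the natural order of the children already gives this least list. Rotating from the bottom up makes any closed set normal. The codes of the roots are $P$-invariant, and they determine a normal set. So each orbit has exactly one normal member.

Let $T$ be normal, and let $K$ be its stabilizer in $P$. Call $u\in T$ {\em symmetric} if its children all have the same code. Since $p$ is prime, a nontrivial rotation preserves the list of codes only in this case, and then $\rho_u\in K$ by normality. By induction on the height, $K$ is generated by $P_T$ and the rotations of the symmetric nodes. The same induction gives $[P:K]=p^j$, where $j$ is the number of other nodes of $T$.

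Let $\Omega$ be the set of pairs consisting of a relation symbol and a $P_T$-orbit of tuples of its arity. The $P_T$-invariant structures are the subsets of $\Omega$. The group $K$ normalizes $P_T$, so it acts on $\Omega$ as a $p$-group. Lemma \ref{lm:succ} lets us compute generators of this action.

The $P$-orbits of structures correspond bijectively to the pairs consisting of a normal set $T$ and a $K$-orbit of structures $\cA$ with $T(\cA)=T$. The size of the $P$-orbit is $[P:K]$ times that of the $K$-orbit.

The machine guesses a normal closed set $T$ with $|T|\leq r(r+1)k^2$, as a sorted list, and a subset $\cA$ of $\Omega$. It accepts if the following hold.
\begin{itemize}
\item $T(\cA)=T$. Equivalently, $\rho_u$ moves $\cA$ for each $u\in T$ without children in $T$.
\item $\cA$ is the canonical member of its $K$-orbit, and its $P$-orbit has size $p^k$.
\item $\cA\models\phi$.
\end{itemize}
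The tests take polynomial time, by Lemma \ref{lm:succ} and the Babai-Luks Theorem. By Lemma \ref{lm:supp}, the bound on $|T|$ excludes no orbit of size $p^k$. Each such orbit gives exactly one accepting path.
\end{proof}

Since $v_p\leq n$, we have $Sp_\phi(n)=\sum_{k=0}^np^kO_\phi(n,p,k)$. Taking $G=O_\phi-O_\psi$ proves that (i) implies (iii) in Theorem \ref{th:exact}.

\section{One sentence for all prime powers}

For the converse we need structures with a prescribed number of labeled copies, and with enough room for a computation. The computation will run on the orbits of pairs, where it does not disturb the symmetry.

\begin{lemma}\label{lm:low}
For every $\SP$ function $H(n,p,k)$ there is an $\FOL$-sentence $\phi$ such that, for $n\geq2$,
$$Sp_\phi(n)=\sum_{p\leq n\text{ prime}}\ \sum_{k=0}^{v_p}N_p\,p^k\,H(n,p,k).$$
\end{lemma}

\begin{proof}
A quaternary relation which is a total preorder on $V^2$ is the same as a surjective coloring $\chi:V^2\to[m]$, for some $m$. Call $\chi$ {\em regular} if it satisfies the universal closures of the first order conditions
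$$\chi(x,x)=\chi(y,z)\to y=z,\qquad
\chi(x,x)=\chi(x',x')\to\exists y\;\chi(x,y)=\chi(x',y').$$
The {\em table} of $\chi$ is the ordered structure on $[m]$ with one $9$-ary relation. This relation consists of the matrices $(\chi(x_i,x_j))_{i,j\leq3}$ of all triples in $V^3$.

For $p\leq n$ and $k\leq v_p$, let $T$ consist of the first $k$ internal nodes, ordered by decreasing height and then from left to right. This set is closed. Let $\chi_{n,p,k}$ color each pair by its $P_T$-orbit, with the orbits numbered as listed by Lemma \ref{lm:succ}. This coloring is regular, and its table is computable in polynomial time. It has three further properties.

\medskip\noindent{\em It has exactly $N_pp^k$ labeled copies.}
An automorphism of the preorder fixes each color, because the colors are linearly ordered. By Lemma \ref{lm:orb} the automorphism group is therefore $P_T$, of order $p^{v_p-k}$.

\medskip\noindent{\em Its number $m$ of colors satisfies $p,k\leq m$ and $n\leq m^m$.}
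There are more than $k$ pieces, each with its own diagonal color. A piece of height $h$ has $1+(p-1)h$ colors. So there are at most $m$ pieces, each of height less than $m$. If some piece has positive height, then $m\geq p$. Otherwise $m=n^2\geq p$. Thus $n\leq mp^{m-1}\leq m^m$.

\medskip\noindent{\em Every regular coloring $\chi$ with the same table is isomorphic to it.}
The table shows which colors are diagonal. By the first regularity condition, it therefore also shows which entries of a triple are equal. The diagonal colors partition $V$ into nonempty sets $V_b$, one for each piece $b$. The table forces all pairs in $V_b\times V_{b'}$, for $b\neq b'$, to have the single color of $b\times b'$. The colors within $V_b$ define a function $\delta$. Equality of the tables gives condition (a) of Lemma \ref{lm:ax}, and the second regularity condition gives (b). So $V_b$ is isomorphic to $b$.

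\medskip
Now consider a machine whose input is a table with $m$ elements. It guesses $p,k\leq m$ and $n'\leq m^m$, and checks that $p\leq n'$ is prime and $k\leq v_p(n'!)$. It checks that its input is the table of $\chi_{n',p,k}$, and then runs the machine for $H(n',p,k)$. This takes time polynomial in $m$.

The counting version of Fagin's Theorem gives a sentence $\theta$ whose satisfying expansions of a table are as numerous as the accepting paths. A regular coloring of at least two points has $m\geq2$, so the theorem applies.

Translate $\theta$ into a sentence about $V$. Replace each variable by a pair of variables, equality by equality of colors, and the order and the table relation by their definitions. Replace each additional $l$-ary symbol by a $2l$-ary one, and require its truth to depend only on the colors of the $l$ pairs. Expansions of the table then correspond bijectively to such expansions of the coloring.

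Let $\phi$ be this translation together with the axioms of a regular coloring. On a universe of size $n$, a guess $(n',p,k)$ passes the table test only if $n'=n$, and then for exactly $N_pp^k$ colorings. Each contributes $H(n,p,k)$ models.
\end{proof}

\section{Putting the primes together}

We need to compute $N_p$ modulo prime powers. Fast methods are known \cite{Gra}, and we include a short proof of the bound that we use.

\begin{lemma}\label{lm:fact}
$N_p\bmod p^k$ is computable in time polynomial in $p$, $k$ and $\log n$.
\end{lemma}

\begin{proof}
Let $U(m)$ be the product of the positive integers up to $m$ which are prime to $p$. Then $N_p=\prod_{j\geq0}U(\lfloor n/p^j\rfloor)$. Put
$$W_t(z)=\prod_{0<i<pt,\ p\nmid i}(pz+i).$$
The coefficient of $z^j$ is divisible by $p^j$, so modulo $p^k$ the degree is less than $k$. The identity $W_{s+t}(z)=W_s(z)W_t(z+s)$ lets us compute $W_t$ modulo $p^k$ by repeated doubling. Finally, $U(m)$ is $W_{\lfloor m/p\rfloor}(0)$ times fewer than $p$ further factors.
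\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
First order counting functions are closed under addition. Use a unary relation, required to be empty or full, to choose between two sentences, and require the unused relations to be empty.

Assume (i). We may take $\phi$ and $\psi$ over one vocabulary, with $2^{q(n)}$ structures on $[n]$. Then $g+2^q=Sp_\phi+Sp_{\neg\psi}$, which gives (ii). Conversely, $2^{q(n)}$ is a counting function for every $q\in\N[x]$, so (ii) implies (i). We have seen that (i) implies (iii).

Assume (iii), and let $n\geq2$. For each prime $p\leq n$, let
$$c_p=\sum_{i<v_p}c_{p,i}\,p^i,\qquad 0\leq c_{p,i}<p,$$
be the inverse of $N_p$ modulo $p^{v_p}$. For $p'\neq p$ the number $N_{p'}$ is divisible by $p^{v_p}$. Hence there is an integer $c_0$ with
$$1=c_0\,n!+\sum_{p\leq n}c_pN_p.$$
Multiply this by $g(n)$, and use the expansion of $g(n)$ for the prime $p$ in the term for $p$. Collecting powers of $p$, we get
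$$g(n)=n!\,E(n)+\sum_{p\leq n}\ \sum_{k<v_p}N_p\,p^k\,H(n,p,k),$$
where
\begin{align*}
H(n,p,k)&=\sum_{i=0}^kc_{p,i}\,G(n,p,k-i),\\
E(n)&=c_0\,g(n)+\sum_{p\leq n}\ \sum_{\substack{i<v_p,\ j\leq n\\ i+j\geq v_p}}p^{i+j-v_p}\,c_{p,i}\,G(n,p,j).
\end{align*}

The digits $c_{p,0},\ldots,c_{p,k}$ depend only on $N_p\bmod p^{k+1}$. By Lemma \ref{lm:fact}, the formula for $H$ therefore defines a $\GapP$ function of $(n,p,k)$. By (iii) with $p=2$, $g$ is a $\GapP$ function of $n$ in unary. The same then holds for $E$.

Extend $H$ by putting $H(n,2,v_2)=E(n)$, and $H=0$ on all remaining inputs. Since $v_2\geq\lfloor n/2\rfloor$ is given in unary, the extended function is still in $\GapP$. Since $N_22^{v_2}=n!$, we now have
$$g(n)=\sum_{p\leq n}\ \sum_{k=0}^{v_p}N_p\,p^k\,H(n,p,k).$$
Write $H$ as a difference of two $\SP$ functions, and apply Lemma \ref{lm:low} to each. This gives (i) for $n\geq2$. To correct the value at $n=1$, add to either side copies of the counting function of $\forall x\forall y\,(x=y)$.
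\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
In the first case put $G(n,p,0)=g(n)$, and $G(n,p,k)=0$ for $k>0$. In the second case let $G(n,p,k)$ be the $k$-th $p$-adic digit of $g(n)$ for $k<n$, and put $G(n,p,n)=\lfloor g(n)/p^n\rfloor$. For this last value we have time polynomial in $n$, which suffices to recover $g(n)$ from its residue modulo a large power of $2$.
\end{proof}

The second case covers the Catalan numbers $(2n)!/(n!\,(n+1)!)$, by Lemma \ref{lm:fact}.

\part{\Large Epilogue}

\section{Conclusions and open problems}

Theorem \ref{th:dich} identifies the reason for the Specker-Blatter Theorem: blocks of binary relations have bounded width. In any arity this condition gives periodicity, and for a class of relations closed under pull-backs its failure gives a first order counterexample. Theorem \ref{th:exact} describes what remains for arbitrary relations. Up to the term $2^{q(n)}$, the only restriction on a first order counting function is the complexity of its expansions in prime bases.

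Definability cannot be dropped from Theorem \ref{th:tame}, even for monotone classes of graphs. The following also answers the two problems of \cite{FM} on hereditary, monotone and substructure closed classes.

\begin{proposition}
There is a class of graphs, closed under subgraphs, whose counting function is not ultimately periodic modulo $2$.
\end{proposition}

\begin{proof}
For $h\geq1$, obtain $G_h$ from a cycle of length $2h+1$ by replacing its vertices with independent sets of sizes $1,2,4,\ldots,2^{2h}$, and its edges with complete bipartite graphs. These sets form a standard forest of $2$-blocks, so $G_h$ has an odd number of labeled copies. Both the size of $G_h$ and the length of its shortest odd cycle increase with $h$. Hence no $G_h$ is a subgraph of another.

Let $\cC_0$ consist of all copies of proper subgraphs of the graphs $G_h$, and let $\cC_1$ contain in addition the copies of the $G_h$. Both classes are closed under subgraphs. The difference $Sp_{\cC_1}(n)-Sp_{\cC_0}(n)$ is odd exactly for $n=2^{2h+1}-1$. So at least one of the two classes is as required.
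\end{proof}

Our results leave two questions. Tameness is sufficient for an individual class, but it is not necessary, as the class of all ternary relations shows. Our converse uses pull-backs.

\begin{problem}
Which classes closed under induced substructures have the property that all their $\FOL$-definable subclasses have MC-finite counting functions?
\end{problem}

In Theorem \ref{th:exact} the arity of the sentences grows with the running time of $G$.

\begin{problem}
Which sequences are differences of two first order counting functions when the arity is at most $r$? Do they form a strict hierarchy in $r$ among the bounded sequences?
\end{problem}

\end{document}
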